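\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Tm}{\mathcal T}
\newcommand{\Xm}{\mathcal X}
\newcommand{\Um}{\mathcal U}
\newcommand{\Lg}{\mathcal L}
\newcommand{\Ct}{\mathsf C}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ret}{\mathtt{ret}\,}
\newcommand{\dn}[2]{\mathtt{do}\ #1\leftarrow #2;\ }
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\cs}[2]{\mathtt{case}\ #1\ \{#2\}}
\newcommand{\inj}{\mathtt{in}}
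\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\all}{\mathtt{all}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\up}{{\uparrow}}
\newcommand{\dw}{{\downarrow}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Out}{\mathbf{Out}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\Qbs}{\mathbf{Qbs}}

\begin{document}

\title[The Equational Theory of Central Effects]{The Equational Theory of
Central Effects: Completeness, Decidability and the Limits of Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An effect is central if it commutes with all other effects. The standard
example is weighted or probabilistic choice. We determine all equations between
recursion-free higher-order programs that hold for this example. The language
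is the Central Submonad Calculus of Carette, Lemonnier and Zamdzhiev, extended
with sum types. With failure and addition of computations, finitely many laws
are sound and complete for a single concrete monad on sets together with its
centre, and also for s-finite measures on quasi-Borel spaces. Without addition,
the monad and centrality laws are incomplete and no finite set of equations
repairs them, but one inference rule does. These theories have the finite model
property and are decidable at all types. For the languages with failure, we
also show that a program is semantically central exactly when it provably
factors through the submonad, and that this is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Moggi \cite{moggi}, monads have been the usual way to add
effects to a typed $\lambda$-calculus. The monad laws justify the program
transformations that are valid for every effect, but many useful
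transformations need more. For instance, two computations may be reordered if
one of them is \emph{central}, \emph{i.e.} commutes with all computations.
Carette, Lemonnier and Zamdzhiev \cite{clz} showed that, under mild conditions,
the central computations of a strong monad form a commutative submonad, its
\emph{centre}. They also introduced the Central Submonad Calculus (CSC), which
has a monad $\Tm$ for arbitrary computations and a monad $\Sm$ for central ones.

Their completeness theorem uses a model built from the syntax, so it does not
say whether the calculus captures the central effects met in practice. The main
such effect is weighted choice, which includes sampling, scoring and counting.
Its commutativity is Fubini's theorem, on which much equational reasoning about
probabilistic programs rests \cite{kock,staton,scibior}. This leads to the
following question.
\begin{center}
\emph{Which equations between higher-order programs hold for weighted choice as
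a central effect? Do they follow from commutativity, and can they be decided?}
\end{center}

We answer it for CSC with sum types. Free variables of any type are allowed and
act as uninterpreted primitives, which may be pure, central or non-central.
Pure functions may inspect functions and computations, and programs may branch
on the result. Our results are the following.
\begin{itemize}
\item With failure $\zero$ and addition $\oplus$ of computations, the laws of
CSC and the evident linearity laws are complete for one concrete monad on $\Set$
\emph{together with its centre}. They are also complete for s-finite measures on
quasi-Borel spaces (Theorem~\ref{th:main}). In particular, for this language the
axioms of Kock's synthetic measure theory prove every equation that is true of
measures (Remark~\ref{rem:kock}).
\item Addition is not available for subprobabilities. Without it, the laws
become complete once we add one rule: a computation of sum type is determined by
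its restrictions to the summands (Theorem~\ref{th:main}). This rule cannot be
replaced by finitely many equations, even at higher types
(Theorem~\ref{th:nonfinite}). So commutativity does \emph{not} account for all
laws of weighted choice.
\item Every invalid equation fails in a finite model, and validity is decidable
(Corollary~\ref{cor:decidable}). The original calculus, which has no sums, is
complete and decidable as it stands (Corollary~\ref{cor:csc}).
\item In the languages with failure, a term of type $\Tm A$ always denotes an
element of the centre iff it is provably the image of a term of type $\Sm A$, and
this is decidable (Theorem~\ref{th:centre}).
\end{itemize}

The difficulty is that branching, binding and reordering interact. Whether two
tests are the same depends on whether their arguments are equal. These arguments
may be computations that make further tests on values they have sampled, in an
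order that does not matter. We handle this by moving each test outwards until it
meets a binder on which it depends (\secref{sec:normal}). We then choose the
outcomes of all tests at random and make the weights generic. In the resulting
model, a coefficient in the denotation of a program counts its branches of a
given isomorphism type (\secref{sec:separation}).

\subsection*{Related Work}
For the pure simply-typed $\lambda$-calculus, completeness for sets is due to
Friedman \cite{friedman} and finite completeness to Statman \cite{statman}. With
sums, decidability was proved by Ghani \cite{ghani}, completeness for sets by
Dougherty and Subrahmanyam \cite{ds}, and the finite model property by Scherer
\cite{scherer}, who also treats the empty type. These works do not consider
effects. Complete axiomatisations are known for first-order probabilistic
Boolean programs \cite{ptsz,bc} and for first-order programs with probability
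and input/output \cite{bgl}. Stein and Staton \cite{ss} give a first-order
calculus that is complete for the class of all copy-discard categories. Kock's
axioms \cite{kock} were used in \cite{scibior} to verify higher-order inference
algorithms. We know of no earlier theorem showing that they are complete for
measures at higher types. Our splitting rule is a form of the joint monicity
axiom of effectus theory \cite{effectus}.

Je\v{z}ek and Kepka showed that the identities of the operation $rx+sy$, for
algebraically independent reals $r,s$, have no finite basis. Poll\'ak and
Szendrei found an independent basis for them \cite{jk,ps}. This is the closest
precursor of Theorem~\ref{th:nonfinite}. It does not imply our theorem: the
variables of one of our equations range over arbitrary computations, so a single
equation can yield infinitely many such identities.

Our proof combines several known techniques. Placing a case split under a binder
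on which it depends comes from normal forms for sums \cite{adhs,bdf}, and our
notion of dependence is nominal support \cite{pitts}. The maps $\up$ and $\dw$
follow Berger and Schwichtenberg \cite{bs}. Lemma~\ref{lem:generic} is the usual
probabilistic proof of extension axioms \cite{fagin}. Recovering a structure by
counting maps goes back to Lov\'asz \cite{lovasz}. Related arguments are used for
first-order database queries \cite{cv,cns} and for string diagrams
\cite{selinger}.

\section{Background}\label{sec:background}

We recall the calculus of \cite{clz}, add sums to it, and describe the models
that we use.

\subsection{The Central Submonad Calculus with Sums}\label{sub:calculus}

Let $G$ range over ground types and $\Xm$ over $\{\Sm,\Tm\}$. The language $\Lg$
is given by
\begin{align*}
A,B ::={}& G\mid 1\mid A\times B\mid A+B\mid A\to B\mid \Sm A\mid \Tm A,\\
M,N ::={}& x\mid *\mid\langle M,N\rangle\mid\pi_iM\mid\inj_iM\mid
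 \cs{M}{\inj_1x\Rightarrow N_1\mid\inj_2y\Rightarrow N_2}\\
 &\mid\lambda x.M\mid MN\mid\ret M\mid\dn{x}{M}N\mid\iota M .
\end{align*}
Typing is as usual. Each monad has its own $\mathtt{ret}$ and $\mathtt{do}$, and
$\iota M:\Tm A$ when $M:\Sm A$. The language $\Lg^0$ adds constants
$\zero:\Xm A$. The language $\Lg^\oplus$ further adds $M\oplus N:\Xm A$ for
$M,N:\Xm A$.

As in \cite{friedman,statman}, each variable has a fixed type, there are
infinitely many variables of each type, and equations carry no context.
Accordingly, ground types will denote non-empty sets. All renamings of variables
preserve types.

\begin{defi}[Theory]
The \emph{basic laws} of $\Lg$ are the $\beta$- and $\eta$-laws for
$1,\times,+,\to$, the three monad laws for each of $\Sm$ and $\Tm$, and
\begin{gather*}
\iota(\ret M)=\ret M,\qquad \iota(\dn{x}{M}N)=\dn{x}{\iota M}\iota N,\\
\dn{x}{M}\dn{y}{N}P=\dn{y}{N}\dn{x}{M}P\quad\text{at types }\Sm A,\\
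\dn{x}{\iota M}\dn{y}{N}P=\dn{y}{N}\dn{x}{\iota M}P\quad\text{at types }\Tm A,
\end{gather*}
where $x,y$ are not free in $M,N$ in the last two laws. The $\eta$-law for sums is
\[
N[M/z]=\cs{M}{\inj_1x\Rightarrow N[\inj_1x/z]\mid\inj_2y\Rightarrow N[\inj_2y/z]}.
\]
For $\Lg^0$ we add $(\dn{x}{\zero}N)=\zero=(\dn{x}{M}\zero)$ and
$\iota\zero=\zero$. For $\Lg^\oplus$ we also require that $(\oplus,\zero)$ is a
commutative monoid, and that $\iota$ and each argument of $\mathtt{do}$ preserve
$\oplus$. A \emph{theory} is a congruence $\approx$ on the terms of one of these
languages that contains its basic laws and is closed under substitution. We
write $[M]$ for the class of $M$.
\end{defi}

The calculus of \cite{clz} has a rule saying that $\iota$ is monic, in place of
the commutativity law for $\Sm$. That rule holds in all our models, so our
completeness theorems make it admissible.

We write $2=1+1$, with the usual $\true$, $\false$ and $\mathtt{if}$. Let $t:2$
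and let $C$ be a term with holes that binds no free variable of $t$. The
$\eta$-laws give
\begin{equation}\label{eq:if}
C[t]\approx\ite{t}{C[\true]}{C[\false]}.
\end{equation}
We use four consequences.
\begin{itemize}
\item \emph{Hoisting}: $C[\ite tMN]\approx\ite t{C[M]}{C[N]}$.
\item \emph{Insertion}: $M\approx\ite tMM$.
\item \emph{Resolution}: inside an arm of a conditional on $t$, the term $t$ may
be replaced by the truth value of that arm.
\item \emph{Case analysis}: let $D,D'$ be built from leaves by conditionals. An
assignment $\beta$ of truth values to the classes of their conditions selects
leaves $D|\beta$ and $D'|\beta$. If $D|\beta\approx D'|\beta$ for all $\beta$,
then $D\approx D'$. To see this, expand both terms by \eqref{eq:if} along one
representative of each class.
\end{itemize}

\subsection{Weighted Models}\label{sub:models}

Let $R$ be a semiring and $K$ a subsemiring of its centre. Let $\Tm X$ be the set
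of finite formal sums $\sum_xr_x\delta_x$ with $r_x\in R$. The unit is
$x\mapsto\delta_x$, and sequencing such a sum with $f$ gives $\sum_xr_xf(x)$.
Define $\Sm$ in the same way from $K$. Then $\Sm$ is a central submonad of
$\Tm$, and it is the centre of $\Tm$ when $K$ is the centre of $R$ \cite{clz}.
With full function spaces, this interprets $\Lg^\oplus$ in $\Set$. We call it a
\emph{weighted model}.

\begin{exa}[Weighted Output]\label{ex:out}
For a commutative semiring $K$, the model $\Out_K$ uses the semiring
$R=K\langle\la,\lb\rangle$ of linear combinations of words in
$W=\{\la,\lb\}^*$. If $r\in R$ commutes with $\la$, then every non-empty word
occurring in $r$ begins with $\la$, and likewise for $\lb$. So only the elements
of $K$ commute with both letters, and $\Sm$ is the centre of $\Tm$.
\end{exa}

\begin{exa}[Finite Weighted State]
The model $\Mat_{p,q}$ uses the $q\times q$ matrices over $\mathbb Z/p$ and their
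centre $\mathbb Z/p$. If the ground types are finite, then so are all types.
\end{exa}

We also use two probabilistic variants of Example~\ref{ex:out}.

\begin{exa}[Subprobabilities]
The model $\Sub$ consists of the submonads of $\Out_{\mathbb R_{\ge0}}$ given by
total mass at most $1$. Thus $\Sm X$ and $\Tm X$ are the finitely supported
subprobability distributions on $X$ and on $W\times X$. It interprets $\Lg^0$,
but not $\oplus$.
\end{exa}

\begin{exa}[Measures]
The model $\Qbs$ lives in the category of quasi-Borel spaces. This category is
well-pointed and cartesian closed, has countable coproducts, and contains the
standard Borel spaces as a full subcategory. We let $\Sm$ be its monad of
s-finite measures and put $\Tm=\Sm(W\times-)$. The monad $\Sm$ is commutative,
sends countable coproducts to products, and has $\Sm1\cong[0,\infty]$
\cite{scibior}. Hence $\Qbs$ interprets $\Lg^\oplus$.
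\end{exa}

An equation is \emph{valid} in a model if its two sides agree for every
non-empty interpretation of the ground types and every environment. The valid
equations form a theory. A theory is \emph{sound} if its equations are valid in
all models of this subsection that interpret its language.

\section{Equational Theories of Central Effects}\label{sec:theories}

We begin with a family of valid equations. In \secref{sec:nonfinite} we show
that they do not follow from the basic laws.

\begin{exa}\label{ex:reversal}
Let $k\ge2$ and let $c,d_1,\dots,d_k$ be variables of type $\Sm2$. Put
$\all(\,;M)=M$ and
\[
\all(d_1,\dots,d_k;M)=\dn{y}{d_1}\ite{y}{\all(d_2,\dots,d_k;M)}{\ret\false}.
\]
Consider the terms
\begin{align*}
P_k=\dn xc\mathtt{if}\ x\ &\mathtt{then}\ \all(d_1,\dots,d_k;\ \dn zc\ret\neg z)\\
 &\mathtt{else}\ \all(d_k,\dots,d_1;\ \dn zc\ret\false),\\
Q_k=\dn xc\mathtt{if}\ x\ &\mathtt{then}\ \all(d_1,\dots,d_k;\ \dn zc\ret\false)\\
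 &\mathtt{else}\ \all(d_k,\dots,d_1;\ \dn zc\ret z).
\end{align*}
They have the same runs. Write $c^+$ and $c^-$ for the outcomes $\true$ and
$\false$ of $c$, and similarly for $d_i$. Then $P_k$ returns $\true$ only on the
run $\xi$ below, and $Q_k$ only on its reverse $\zeta$:
\[
\xi=c^+d_1^+\cdots d_k^+c^-,\qquad \zeta=c^-d_k^+\cdots d_1^+c^+ .
\]
These runs have the same weight, so $P_k=Q_k$ is valid in every weighted model.
\end{exa}

\subsection{Matching and Splitting}

The example suggests comparing computations one branch at a time.

\begin{defi}[Program]
The \emph{programs} of type $\Xm A$ are given by
\[
P::=\ret V\mid\zero\mid P\oplus P\mid\ite tPP\mid\dn xnP\mid\dn x{\iota n}P,
\]
where $V,t,n$ are arbitrary terms and only the constructs of the language at hand
are used. Programs are taken together with their parse trees. Their bound
variables are distinct from each other and from the free variables. The term $n$
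is a \emph{call}. It is \emph{central} if its type has the form $\Sm B$.

A \emph{branch} is a path from the root to a leaf $\ret V$. It has a tuple
$\bar x$ of bound variables, one call for each of them, and a \emph{result} $V$.
It also has a set of \emph{literals}, which are the conditions on the path paired
with the truth values taken.
\end{defi}

\begin{defi}[Matching Rule]
Two branches \emph{match} if their bound variables can be identified along a
type-preserving bijection in such a way that:
\begin{enumerate}
\item corresponding calls are related by $\approx$, and the non-central calls
occur in the same order;
\item the two sets of literals are the same up to $\approx$;
\item the results are related by $\approx$.
\end{enumerate}
The rule (match) concludes $P\approx Q$ from a bijection between the branches of
$P$ and of $Q$ under which corresponding branches match. The \emph{depth} of an
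instance is the largest number of calls on a branch.
\end{defi}

With failure there is a simpler rule.

\begin{defi}[Splitting Rule]
For $M:\Xm(A_1+A_2)$ put
\[
M|_1=\dn zM\cs z{\inj_1x\Rightarrow\ret x\mid\inj_2y\Rightarrow\zero},
\]
and define $M|_2$ symmetrically. The rule (split) concludes $M\approx N$ from
$M|_1\approx N|_1$ and $M|_2\approx N|_2$.
\end{defi}

\begin{defi}
We write $\Ct$ for the least theory in $\Lg$ closed under (match), $\Ct^0$ for
the least theory in $\Lg^0$ closed under (split), and $\Ct^\oplus$ for the least
theory in $\Lg^\oplus$. Thus $\Ct^\oplus$ is generated by the basic laws alone.
\end{defi}

\begin{lem}\label{lem:split}
The theory $\Ct^\oplus$ is closed under \textup{(split)}. Every theory in $\Lg^0$
or $\Lg^\oplus$ that is closed under \textup{(split)} is closed under
\textup{(match)}.
\end{lem}
\begin{proof}
By the monad laws, linearity and the $\eta$-law for sums, $\Ct^\oplus$ proves
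\[
M=(\dn x{M|_1}\ret\inj_1x)\oplus(\dn y{M|_2}\ret\inj_2y).
\]
This gives the first claim.

For the second, let $l=1,\dots,k$ index the matching pairs of branches of $P$ and
$Q$. If $k=0$, both programs are equal to $\zero$. Otherwise let $\bar x_l$ be the
identified variables of the $l$-th pair. Define $\hat P$ and $\hat Q$ by replacing
the result of the $l$-th branch with $\inj_l\langle\bar x_l\rangle$, in a $k$-fold
sum of products. Sequencing with
$\inj_l\langle\bar x_l\rangle\mapsto\ret V_l$ recovers $P$ from $\hat P$, where
$V_l$ is the original result. By (3), it also recovers $Q$ from $\hat Q$. By
iterating (split), it suffices to prove $\hat P|_l\approx\hat Q|_l$ for each $l$.

In $\hat P|_l$ all other leaves become $\zero$, so everything off the $l$-th
branch collapses to $\zero$. Each remaining conditional has $\zero$ in one arm.
Since $(\dn xn\zero)\approx\zero$, hoisting read backwards moves it below all the
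calls. So $\hat P|_l$ is equal to the sequence of calls of the branch, followed by
a term that returns $\langle\bar x_l\rangle$ if the literals hold and is $\zero$
otherwise. The same is true of $\hat Q|_l$. By (2) and case analysis, the two
final terms are equal.

It remains to reorder the calls. Let $n_i\approx n_i'$ be the calls binding $x_i$
in the two sequences. Substitute fresh variables in $n_i$ for those $x_j$ that do
not precede $x_i$ in the second sequence. These are not free in $n_i'$, so the
class of $n_i$ is unchanged. We use the resulting call in both sequences. Now
each call mentions only those $x_j$ that precede it in both orders. One order is
turned into the other by exchanging adjacent pairs on which the orders disagree.
By (1), each such pair contains a central call, so each exchange is a basic law.
\end{proof}

\begin{prop}[Soundness]\label{prop:sound}
The theories $\Ct$, $\Ct^0$ and $\Ct^\oplus$ are sound.
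\end{prop}
\begin{proof}
The basic laws hold in every model of \secref{sub:models}. In each of them the
restriction map $\Xm(X_1+X_2)\to\Xm X_1\times\Xm X_2$ is injective. So the valid
equations of $\Lg^0$ are closed under (split), and hence under (match) by
Lemma~\ref{lem:split}.
\end{proof}

\subsection{Completeness and Decidability}

We can now state our main result.

\begin{thm}[Completeness]\label{th:main}
Let $M$ and $N$ be terms of the same type in $\Lg$, $\Lg^0$ or $\Lg^\oplus$. Let
$K$ be any commutative semiring in which $0,1,1+1,\dots$ are distinct. The
following are equivalent:
\begin{enumerate}
\item $M=N$ belongs to $\Ct$, $\Ct^0$ or $\Ct^\oplus$, respectively;
\item $M=N$ is valid in every weighted model;
\item $M=N$ is valid in $\Out_K$;
\item $M=N$ holds in every $\Mat_{p,q}$ with finite ground types;
\item $M=N$ is valid in $\Qbs$.
\end{enumerate}
For $\Lg$ and $\Lg^0$, these are also equivalent to:
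\begin{enumerate}
\item[(6)] $M=N$ is valid in $\Sub$.
\end{enumerate}
\end{thm}

The proof occupies \secref{sec:normal} and \secref{sec:separation}. From now on,
$K$ is a semiring as in the theorem.

\begin{cor}[Decidability]\label{cor:decidable}
The conditions of Theorem~\ref{th:main} are decidable.
\end{cor}
\begin{proof}
Derivations are finite, so (1) is recursively enumerable. In (4) every type
denotes a computable finite set, so the negation of (4) is recursively enumerable
too.
\end{proof}

\begin{rem}\label{rem:kock}
Synthetic measure theory \cite{kock,scibior} studies commutative monads that send
finite coproducts to products, on cartesian closed categories with coproducts.
Such a monad has operations $\zero$ and $\oplus$, and it satisfies the basic laws
with $\Tm=\Sm$. So an equation of $\Lg^\oplus$ without $\Tm$ that is true of
s-finite measures holds for every such monad, provided that the ground types have
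global elements.
\end{rem}

\section{Normal Forms}\label{sec:normal}

In this section $\approx$ is any theory in one of the three languages, and terms
are called equal if they are related by $\approx$.

\subsection{Reduction of Sums to Booleans}

A type is \emph{reduced} if the only sum occurring in it is $2$. A term is
\emph{reduced} if its type and the types of its free variables are reduced.

\begin{lem}\label{lem:retract}
For every type $A$ there are a reduced type $A^\circ$ and terms
$s_A:A\to A^\circ$ and $r_A:A^\circ\to A$ with $r_A(s_Ax)\approx x$. Their free
variables have ground types and may be chosen fresh.
\end{lem}
\begin{proof}
By induction, every type $A$ has a term $o_A$ whose free variables have ground
types. Put $(A+B)^\circ=2\times A^\circ\times B^\circ$. Let $s_{A+B}$ send
$\inj_1x$ to $\langle\true,s_Ax,o_{B^\circ}\rangle$ and $\inj_2y$ to
$\langle\false,o_{A^\circ},s_By\rangle$. Let $r_{A+B}$ read the component selected
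by the Boolean. Ground types and $1$ are reduced, and the remaining type
constructors preserve retracts.
\end{proof}

Let $M,N:A$ have free variables among the $x_i:A_i$. Put
$M^\circ=s_A(M[r_{A_i}x_i^\circ/x_i])$ with $x_i^\circ:A_i^\circ$ fresh, and
define $N^\circ$ likewise. These terms are reduced, and
$M\approx r_A(M^\circ[s_{A_i}x_i/x_i^\circ])$. So a theory contains $M=N$ iff it
contains $M^\circ=N^\circ$.

\subsection{Rigid Terms}

A term $M$ \emph{depends on} $x$ if $x$ is free in every term equal to $M$. This
is a property of $[M]$. If $M$ does not depend on $x$, then closure under
substitution gives $M\approx M[x'/x]$ for every $x'$.

\begin{defi}[Rigid Term]
We define the following simultaneously, using only variables of reduced types.
The \emph{neutral} terms are $n::=x\mid\pi_in\mid nV$, with $V$ rigid. A
\emph{test} is a neutral term of type $2$. A \emph{tree} is built from rigid
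leaves by conditionals on tests, and we call these conditions the tests of the
tree. The \emph{rigid} terms are:
\begin{itemize}
\item neutral terms of ground type, $*$, $\true$, $\false$, and pairs of rigid
terms;
\item terms $\lambda x.D$, where $D$ is a tree all of whose tests depend on $x$;
\item programs with rigid results and neutral calls, in which every condition is
a test that depends on some variable bound by a call above it.
\end{itemize}
\end{defi}

All these notions are invariant under injective renamings of variables.

\begin{lem}\label{lem:hoist}
If $D$ is a tree, then $\lambda x.D$ is equal to a tree. So is every program
whose calls are neutral, whose conditions are tests and whose results are trees.
\end{lem}
\begin{proof}
For a program, first hoist the conditionals out of each $\ret D$, so that the
results are rigid. In both cases, use induction on the number of conditionals of
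$D$ or of the program. If the term is not rigid, some test $t$ depends on none of
the variables bound above it. Renaming these variables in $t$ to fresh ones gives
an equal test $t'$. Hoisting gives $\ite{t'}{E_1}{E_2}$, where $E_1$ and $E_2$ are
terms of the same kind with fewer conditionals.
\end{proof}

\begin{prop}\label{prop:normal}
Every reduced term is equal to a tree.
\end{prop}
\begin{proof}
We use Tait's reducibility method. For every type $A$, define a set $\Red_A$ of
terms of that type.
\begin{itemize}
\item $\Red_G$ consists of the terms equal to a tree, and $\Red_1$ of all terms.
\item $M\in\Red_{A_1\times A_2}$ if $\pi_iM\in\Red_{A_i}$ for $i=1,2$.
\item $M\in\Red_{A\to B}$ if $MN\in\Red_B$ for all $N\in\Red_A$.
\item $M\in\Red_{A_1+A_2}$ if $M$ is equal to a term built by conditionals on
tests from leaves $\inj_iN$ with $N\in\Red_{A_i}$.
\item $M\in\Red_{\Xm A}$ if $M$ is equal to a program whose calls are neutral,
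whose conditions are tests and whose results are in $\Red_A$.
\end{itemize}
By induction on types, these sets are closed under equality, under permutations
of variables and under conditionals on tests.

Let $\sigma$ substitute reducible terms for the free variables of $M$. We show
that $M\sigma$ is reducible, by induction on $M$. For a $\mathtt{case}$, hoist the
conditionals of the scrutinee, and use $\beta$ and the induction hypothesis at
each leaf. For $\dn xNP$, write $N\sigma$ as a program with fresh bound
variables. Hoisting, associativity and the laws for $\zero$ and $\oplus$ move the
sequencing to its leaves. A leaf $\ret V$ becomes $P[\sigma,V/x]$, which is
reducible by the induction hypothesis. For $\iota N$, the basic laws and hoisting
move $\iota$ through the program. The other cases follow from the definitions and
$\beta$.

Next we show, by induction on a reduced type $A$, that (i) neutral terms are in
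$\Red_A$, and (ii) every term in $\Red_A$ is equal to a tree.

For (i), use $n\approx\ite n\true\false$ at type $2$ and $n\approx\dn xn\ret x$ at
monadic types. At a function type, a reducible argument $N$ is equal to a tree by
(ii). Hence $nN$ is equal to a term built by conditionals from neutral terms
$nV$, and it is reducible. The other cases are immediate.

For (ii), use $\eta$ and hoisting at $1$, $2$ and products. At a function type,
$M\approx\lambda x.Mx$ and $Mx$ is reducible by (i), so the induction hypothesis
and Lemma~\ref{lem:hoist} apply. They also apply at monadic types.

For a reduced term we may now take $\sigma$ to be the identity, by (i), and
conclude by (ii).
\end{proof}

The tree may have more free variables than the original term. This is harmless,
because equations carry no context.

\section{Construction of a Separating Model}\label{sec:separation}

Theorem~\ref{th:main} follows from the next result.

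\begin{thm}[Separation]\label{th:separation}
Let $\approx$ be a sound theory that is closed under \textup{(match)}, and suppose
that $M\not\approx N$. Then $M=N$ fails, with finite ground types, in $\Out_K$, in
some $\Mat_{p,q}$ and in $\Qbs$. If the language has no $\oplus$, it also fails in
$\Sub$.
\end{thm}

We prepare the proof with four lemmas. By \secref{sec:normal} and soundness, we
may replace $M$ and $N$ by trees $D_1\not\approx D_2$. By case analysis, there is
an assignment $\alpha_0$ to the classes of their tests with
\begin{equation}\label{eq:alpha0}
D_1|\alpha_0\not\approx D_2|\alpha_0 .
\end{equation}
Let $m$ be the total size of $D_1$ and $D_2$. It bounds the numbers of their
subterms, variables and binders.

\subsection{Generic Tests and Generic Weights}

Fix a finite \emph{pool} $\Pi$ of variables that contains the free variables of
$D_1$ and $D_2$. It has exactly $\nu$ variables of each type of a free or bound
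variable of these trees, and no others. The number $\nu\ge3m$ is chosen below. We
write $\Pi_A$ for the pool variables of type $A$.

A term is \emph{relevant} if it arises from a subterm of $D_1$ or $D_2$ by
renaming its free variables injectively into $\Pi$. There are finitely many
relevant terms. For $Y\subseteq\Pi$, a tuple is \emph{$Y$-fresh} if it consists of
distinct variables of $\Pi\setminus Y$. For such a tuple $\bar x$, put
\[
\At(Y,\bar x)=\{[t]\mid t\text{ is a relevant test},\
\FV(t)\subseteq Y\cup\bar x,\ t\text{ depends on some }x_i\}.
\]
If $\bar y$ is another $Y$-fresh tuple of the same types, then the renaming
$[\bar y/\bar x]$ is injective on $Y\cup\bar x$. It therefore preserves and
reflects equality of terms with free variables in this set, and it gives a
bijection $\At(Y,\bar x)\to\At(Y,\bar y)$.

\begin{lem}\label{lem:generic}
If $\nu$ is large enough, then $\alpha_0$ extends to an assignment $\alpha$ on the
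classes of all relevant tests with the following property. Let $|Y|\le2m$, let
$\bar x$ be a $Y$-fresh tuple of length at most $m$, and let $\beta$ be an
assignment on $\At(Y,\bar x)$. Then there is a $Y$-fresh tuple $\bar y$ with
\[
\alpha(e[\bar y/\bar x])=\beta(e)\quad\text{for all }e\in\At(Y,\bar x).
\]
\end{lem}
\begin{proof}
Choose the values of $\alpha$ outside the domain of $\alpha_0$ by independent fair
coins. Fix $(Y,\bar x,\beta)$ with $\bar x$ non-empty, as the empty case is
trivial. The set $\At(Y,\bar x)$ has at most $h=m(3m)^m$ elements. There are at
least $\lfloor(\nu-3m)/m\rfloor$ pairwise disjoint candidates $\bar y$ that avoid
$Y$ and the free variables of $D_1,D_2$. Every member of $\At(Y,\bar y)$ depends
on a variable of $\bar y$. So these sets are disjoint from each other and from the
domain of $\alpha_0$. Hence all candidates fail with probability at most
\[
(1-2^{-h})^{\lfloor(\nu-3m)/m\rfloor}.
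\]
There are at most $(m\nu+1)^{3m}2^h$ triples $(Y,\bar x,\beta)$. The probability
that some triple fails therefore tends to $0$ as $\nu\to\infty$.
\end{proof}

Fix such $\nu$ and $\alpha$. Take an indeterminate $w_{e,y}$ for each class $e$ of
a relevant neutral term of a type $\Xm B$ and each $y\in\Pi_B$. If $\Xm=\Sm$, the
indeterminate is \emph{central} and commutes with all others. The remaining
indeterminates do not commute with each other. A polynomial with coefficients in
$\mathbb N$ is \emph{small} if its degree is at most $m$ and its coefficients sum
to at most $m(|\Pi|+1)^m$. There are finitely many small polynomials.

\begin{lem}\label{lem:weights}
In each of $\Out_K$, $\Qbs$, $\Sub$ and a suitable $\Mat_{p,q}$, the central
indeterminates can be given values in $\Sm1$, and the others values in $\Tm1$, so
that distinct small polynomials have distinct values. In $\Out_K$ the non-central
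values are non-empty words. In $\Sub$ the values have total mass at most $1$, and
polynomials are evaluated in $\mathbb R_{\ge0}\langle\la,\lb\rangle$.
\end{lem}
\begin{proof}
Give the $j$-th non-central indeterminate the value $\la^j\lb$. These words
generate a free monoid. So it suffices to choose the central values in a way that
keeps finitely many ordinary polynomials distinct. The product of their
differences is a non-zero polynomial, so this can be done with positive integers.
This settles $\Out_K$ and $\Qbs$, since $\mathbb N$ embeds in $K$ and in
$[0,\infty]$. It can also be done with arbitrarily small positive rationals.
Multiplying the words by a small $\varepsilon>0$ then settles $\Sub$.

Finally, take the integer solution. Let $\ell$ bound the lengths of the words in
the values of small polynomials, and let $p$ be a prime exceeding all their
coefficients. These values remain distinct in the quotient of
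$(\mathbb Z/p)\langle\la,\lb\rangle$ by the words longer than $\ell$. This finite
algebra embeds in a matrix algebra by its regular representation.
\end{proof}

Fix one of these models and such values.

\subsection{Reflection and Reification}

For each reduced type $A$, let $\mathcal K_A$ be the set of classes of terms of
type $A$, and fix a default class $\bullet\in\mathcal K_A$. Let $\sem G$ consist
of $\bullet$ and the classes of relevant terms of type $G$. By induction on $A$ we
define maps
\[
\up:\mathcal K_A\to\sem A\qquad\text{and}\qquad\dw:\sem A\to\mathcal K_A,
\]
where $\dw$ has finite range. Application, projection and pairing act on classes,
since $\approx$ is a congruence.
\begin{itemize}
\item At $G$, the map $\dw$ is the inclusion, and $\up$ fixes $\sem G$ and sends
all other classes to $\bullet$. At $1$ both maps are trivial.
\item At $2$, put $\up e=\alpha(e)$, or $\false$ if this is undefined. Put
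$\dw\true=[\true]$ and $\dw\false=[\false]$.
\item At $A\times B$, put $\up e=(\up\pi_1e,\up\pi_2e)$ and
$\dw(d,d')=\langle\dw d,\dw d'\rangle$.
\item At $A\to B$, put $(\up e)(d)=\up(e\;\dw d)$.
\item At $\Xm A$, put $\up e=\sum_{y\in\Pi_A}w_{e,y}\,\delta_{\up[y]}$ if $e$ is
the class of a relevant neutral term, and $\up e=0$ otherwise.
\item At $A\to B$ and $\Xm A$, put $\dw d=[V]$ if $d$ \emph{represents} a relevant
rigid term $V$, and $\dw d=\bullet$ if it represents none.
\end{itemize}
Representation is defined next, using $\up$ and $\dw$ only at smaller types.
Lemma~\ref{lem:unique} shows that the last clause is unambiguous.

Let $P$ be a relevant rigid program, and let $l$ be a branch with variables
$x_1,\dots,x_r$, calls $n_1,\dots,n_r$ and result $V_l$. Let $\bar y$ be an
$\FV(P)$-fresh tuple of the same types. Renaming by $[\bar y/\bar x]$ makes the
calls, tests and result of $l$ relevant. Put
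\[
\omega_l(\bar y)=w_{[n_1[\bar y/\bar x]],\,y_1}\cdots w_{[n_r[\bar y/\bar x]],\,y_r}.
\]
For a monomial $\omega$ and a class $v$, let $\#_P(\omega,v)$ be the number of
such pairs $(l,\bar y)$ for which $\alpha$ satisfies the renamed literals of $l$,
$\omega_l(\bar y)=\omega$ and $[V_l[\bar y/\bar x]]=v$. A monomial
$w_{e_1,y_1}\cdots w_{e_r,y_r}$ is \emph{$Y$-fresh} if $\bar y$ is $Y$-fresh.

\begin{defi}[Representation]
Let $V$ be a relevant rigid term of function or monadic type. An element $d$
\emph{represents} $V$ if there is a set $Y$ with $\FV(V)\subseteq Y\subseteq\Pi$
and $|Y|\le m$ such that the following holds.
\begin{itemize}
\item If $V=\lambda x.D$ with $x:A$, then
$\dw(d(\up[y]))=[\,D[y/x]\,|\,\alpha\,]$ for all $y\in\Pi_A\setminus Y$.
\item If $V$ is a program of type $\Xm A$, then for each $v\in\mathcal K_A$ the
total weight that $d$ gives to $\dw^{-1}(v)$ is the value of a small polynomial, in
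which every $Y$-fresh monomial $\omega$ has coefficient $\#_V(\omega,v)$.
\end{itemize}
\end{defi}

The next lemma is the heart of the proof, and the only place where (match) is
used.

\begin{lem}\label{lem:unique}
If $d$ represents both $V$ and $V'$, then $V\approx V'$.
\end{lem}
\begin{proof}
Let $Y$ and $Y'$ be the witnessing sets and put $Z=Y\cup Y'$, so that $|Z|\le2m$.

\emph{Function types.} Write $V=\lambda x.D$ and $V'=\lambda x.D'$ with
$x\in\Pi\setminus Z$. By rigidity, the classes of the tests of $D$ and $D'$ lie in
$\At(Z,x)$. Given an assignment $\beta$ on this set, take $y\notin Z$ from
Lemma~\ref{lem:generic}. Then
\[
[(D|\beta)[y/x]]=\dw(d(\up[y]))=[(D'|\beta)[y/x]].
\]
The renaming is injective, so $D|\beta\approx D'|\beta$. Case analysis gives
$D\approx D'$, and hence $V\approx V'$.

\emph{Monadic types.} Write $P,P'$ for $V,V'$. A small polynomial is determined by
its value, so
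\begin{equation}\label{eq:counts}
\#_P(\omega,v)=\#_{P'}(\omega,v)\quad\text{for all $v$ and all $Z$-fresh }\omega .
\end{equation}
Choose the variables bound by the calls of each program in $\Pi\setminus Z$. By
rigidity, each test on a branch $l$ with variables $\bar x_l$ has its class in
$\At(Z,\bar x_l)$.

We refine $P$ to an equal program $P^\sharp$. First resolve each test that is
equal to a test above it. Then, at the end of each remaining branch $l$, insert
conditionals on the classes in $\At(Z,\bar x_l)$ that have not yet been tested.
The branches of $P^\sharp$ correspond to the pairs $(l,\beta)$, where $\beta$ is
an assignment on $\At(Z,\bar x_l)$ that satisfies the literals of $l$. Such a
branch has \emph{data}
\[
(\bar x_l,\ \omega_l(\bar x_l),\ \beta,\ [V_l]).
\]
An \emph{isomorphism} of data is a type-preserving bijection between the sets of
variables that carries the other three components to each other. Branches with
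isomorphic data match, because the monomial records the class of the call binding
each variable and the order of the non-central calls. Define $P'^\sharp$ in the
same way.

Let $\theta=(\bar x,\omega,\beta,v)$ be the data of a branch of $P^\sharp$ or
$P'^\sharp$. Take $\bar y$ from Lemma~\ref{lem:generic} for $(Z,\bar x,\beta)$. We
claim that
\begin{equation}\label{eq:aut}
\#_P(\omega[\bar y/\bar x],v[\bar y/\bar x])
=|\mathrm{Aut}(\theta)|\cdot
|\{\text{branches of $P^\sharp$ with data isomorphic to $\theta$}\}| .
\end{equation}
If $(l,\bar z)$ is counted on the left, then
$\omega_l(\bar z)=\omega[\bar y/\bar x]$, so $\bar z$ is a rearrangement of
$\bar y$. Choosing such a rearrangement is the same as choosing a type-preserving
bijection $g:\bar x_l\to\bar x$. Let $\beta_g$ be the assignment on
$\At(Z,\bar x_l)$ obtained by pulling $\beta$ back along $g$. By the choice of
$\bar y$, we have $\beta_g(e)=\alpha(e[\bar z/\bar x_l])$. So $\alpha$ satisfies
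the renamed literals of $l$ iff $(l,\beta_g)$ is a branch of $P^\sharp$. The other
two conditions in the definition of $\#_P$ say that $g$ is an isomorphism from the
data of this branch to $\theta$. Thus the left side counts the pairs of a branch
of $P^\sharp$ and an isomorphism from its data to $\theta$. This proves
\eqref{eq:aut}.

The same formula holds for $P'$, with the same $\bar y$. By \eqref{eq:counts}, the
programs $P^\sharp$ and $P'^\sharp$ have equally many branches of each isomorphism
type. So (match) gives $P^\sharp\approx P'^\sharp$.
\end{proof}

\begin{rem}
In $\Qbs$ we must also check that $\up e$ is a morphism at function types. It
suffices that every $\dw$ is a morphism into a finite discrete space, and this
follows by induction on types. Ground types are finite and discrete, and the cases
of $1$, $2$ and products are clear. At a function type, $\dw d$ is determined by
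the finitely many classes $\dw(d(\up[y]))$. At a monadic type, consider the
finitely many components of $\Xm(\dw)(d)$, which lie in $[0,\infty]$ or
$[0,\infty]^W$. The class $\dw d$ is determined by which value of a small
polynomial, if any, each component takes. Points of these two spaces are
measurable, so $\dw$ is a morphism.
\end{rem}

Let $\rho$ be an environment with $\rho(x)=\up[x]$ for all variables of reduced
types.

\begin{lem}\label{lem:adequacy}
If $n$ is relevant and neutral, then $\sem n\rho=\up[n]$. If $V$ is relevant and
rigid, then $\dw(\sem V\rho)=[V]$.
\end{lem}
\begin{proof}
We use simultaneous induction on the size of the term. For an application,
\[
\sem{nV}\rho=(\up[n])(\sem V\rho)=\up([n]\,[V])=\up[nV].
\]
Variables, projections, pairs, constants and rigid terms of ground type follow
just as directly from the definitions.

Let $V=\lambda x.D$, and let $y\in\Pi\setminus\FV(V)$ have the type of $x$. Then
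$(\sem V\rho)(\up[y])=\sem{D[y/x]}\rho$. The tests and leaves of $D[y/x]$ are
relevant and smaller than $V$. By the induction hypothesis, the tests evaluate
according to $\alpha$, and $\dw$ sends the value of the selected leaf to its class.
So $\sem V\rho$ represents $V$, with $Y=\FV(V)$.

Now let $V$ be a program, and again put $Y=\FV(V)$. Consider an environment in
which all variables of reduced types have values of the form $\up e$. By the
definition of $\up$ at products and function types, every neutral term then has a
value of this form, whatever the values of its arguments. We may therefore unfold
$\sem V\rho$ from the root. Suppose that the earlier bound variables have values
$\up[y_1],\dots,\up[y_{i-1}]$. The next call $n_i$ evaluates to some $\up e_i$,
which is $0$ or $\sum_{y_i}w_{e_i,y_i}\delta_{\up[y_i]}$. If
$(y_1,\dots,y_{i-1})$ is $Y$-fresh, we choose $e_i=[n_i[\bar y/\bar x]]$, as the
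induction hypothesis allows. We obtain
\begin{equation}\label{eq:runs}
\sem V\rho=\sum_{(l,\bar y)}w_{e_1,y_1}\cdots w_{e_r,y_r}\;
\delta_{\sem{V_l[\bar y/\bar x]}\rho}.
\end{equation}
Here $l$ is a branch and $\bar y$ is a tuple of pool variables, not necessarily
fresh. The sum is over the pairs for which the renamed literals hold in $\rho$ and
every $e_i$ is the class of a relevant neutral term.

There are at most $m(|\Pi|+1)^m$ summands, each of degree at most $m$. So for each
class $v$, the summands whose result is sent to $v$ by $\dw$ give a small
polynomial. Its value is the weight of $\dw^{-1}(v)$. A summand has a $Y$-fresh
monomial exactly when $\bar y$ is $Y$-fresh. For such $\bar y$ the induction
hypothesis applies to all renamed calls, tests and results. Hence a $Y$-fresh
monomial $\omega$ has coefficient $\#_V(\omega,v)$, and $\sem V\rho$ represents
$V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:separation}]
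By Lemma~\ref{lem:adequacy}, the tests of $D_1$ and $D_2$ evaluate in $\rho$
according to $\alpha_0$, and so $\dw(\sem{D_i}\rho)=[D_i|\alpha_0]$. These classes
differ by \eqref{eq:alpha0}. Hence $\sem{D_1}\rho\ne\sem{D_2}\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Condition (1) implies all the others by Proposition~\ref{prop:sound}, and (2)
implies (3). The three theories are closed under (match), by definition or by
Lemma~\ref{lem:split}. So each of (3)--(6) implies (1) by
Theorem~\ref{th:separation}.
\end{proof}

For the original calculus, no additional rule is needed.

\begin{cor}\label{cor:csc}
In the fragment of $\Lg$ without sum types, the basic laws alone are complete in
each of the senses \textup{(2)--(6)} of Theorem~\ref{th:main}, and provable
equality is decidable.
\end{cor}
\begin{proof}
Carry out \secref{sec:normal} and this section inside the fragment. Every type is
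reduced and there are no tests, so every program has a single branch. For such
programs, (match) follows from the basic laws by the last paragraph of the proof
of Lemma~\ref{lem:split}.
\end{proof}

\section{Definability of the Centre}\label{sec:centre}

The laws of CSC say that the computations in $\Sm$ are central. They do not say
that every central computation lies in $\Sm$, and it is suggested in \cite{clz}
that this calls for a logic with quantifiers. For $\Ct^0$ and $\Ct^\oplus$, the
property holds without further rules.

\begin{thm}[Centre]\label{th:centre}
Let $\approx$ be $\Ct^0$ or $\Ct^\oplus$, let $M:\Tm A$, and let $f:\Tm1$ be a
fresh variable. The following are equivalent:
\begin{enumerate}
\item $M\approx\iota N$ for some term $N:\Sm A$;
\item $\dn xM\dn yf\ret x\ \approx\ \dn yf\dn xM\ret x$;
\item every denotation of $M$ in $\Out_K$ lies in the centre of $\Tm$.
\end{enumerate}
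These conditions are decidable, and when they hold a term $N$ can be computed.
\end{thm}
\begin{proof}
$(1\Rightarrow2)$: This is a basic law.

$(2\Rightarrow3)$: Interpret $f$ as $\la$ and then as $\lb$. Every weight of the
denotation of $M$ commutes with both letters, so it lies in $K$ by
Example~\ref{ex:out}.

$(3\Rightarrow1)$: With the notation of Lemma~\ref{lem:retract}, the reduced term
$\dn x{M[r_{A_i}x_i^\circ/x_i]}\ret(s_Ax)$ also satisfies (3). If it is equal to
$\iota N$, then
\[
M\approx\iota\bigl(\dn x{N[s_{A_i}x_i/x_i^\circ]}\ret(r_Ax)\bigr).
\]
By Proposition~\ref{prop:normal}, we may therefore assume that $M$ is a tree
$D_1$. Its leaves are rigid programs. In each of them, replace every subprogram
that begins with a non-central call by $\zero$. The result is a tree $D_2$, and the
laws for $\iota$ give $D_2\approx\iota N$ for some $N$.

Suppose that $D_1\not\approx D_2$. The construction of \secref{sec:separation} in
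$\Out_K$ gives $\rho$ with $\sem{D_1}\rho\ne\sem{D_2}\rho$. Consider
\eqref{eq:runs} for the selected leaf of $D_1$. The summands without non-central
calls have weights in $K$ and add up to $\sem{D_2}\rho$. The weights of the other
summands are multiples of non-empty words, by Lemma~\ref{lem:weights}, and these
summands do not add up to $0$. So some weight of $\sem{D_1}\rho$ is not in $K$,
which contradicts (3).

Finally, (2) is decidable by Corollary~\ref{cor:decidable}, and $N$ can be found
by search.
\end{proof}

\section{Commutativity Is Not Enough}\label{sec:nonfinite}

The theory $\Ct^\oplus$ is given by finitely many laws, whereas $\Ct$ and $\Ct^0$
use rules. We now show that this cannot be avoided. A \emph{type instance} of an
equation is obtained by substituting types for its ground types. Variables may
have function types, so a scheme with metavariables under binders, such as the
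centrality law, counts as a single equation.

\begin{thm}\label{th:nonfinite}
Neither $\Ct$ nor $\Ct^0$ is generated by the basic laws and the type instances of
finitely many equations. More precisely, for every finite subset $E$ of either
theory there is a $k$ such that the equation $P_k=Q_k$ of
Example~\ref{ex:reversal} does not follow from $E$.
\end{thm}

The proof uses a commutative monad that differs from a monad of weights only by
telling the runs $\xi$ and $\zeta$ apart. Fix $k\ge2$. Let $FX$ be the set of
algebraic terms over $X$ built from a constant $0$ and binary operations
$c,d_1,\dots,d_k$. The two edges below an operation $o$ carry the letters $o^+$
and $o^-$. We name each vertex by the word leading to it. Its \emph{monomial} is
this word with the letters made to commute.

For $u\in FX$, let $\|u\|$ be the formal sum, over the leaves labelled by elements
$x\in X$, of the monomial of the leaf times $\delta_x$. This is a monad morphism
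from $F$ to the monad of weights in a commutative polynomial semiring. Let $U$ be
the binary tree whose internal vertices are the proper prefixes of $\xi$ and
$\zeta$. A term has \emph{shape $U$} if it is $U$ with all leaves labelled by
elements of $X$.

\begin{lem}\label{lem:shape}\
\begin{enumerate}
\item Distinct vertices of $U$ have distinct monomials, except for $\xi$ and
$\zeta$.
\item If $\|u\|=\|u'\|$ and $u$ has shape $U$, then so does $u'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Below $c^+$, only $\xi$ contains the letter $c^-$. Below $c^-$, only $\zeta$
contains $c^+$. Two vertices of equal depth on the same side are siblings.

(2) Give every letter the value $\frac12$. The monomials of the labelled leaves of
a term then sum to at most $1$, with equality iff it has no leaf $0$. So $u'$ has
no leaf $0$.

The operation at the root of $u'$ occurs in the monomial of every leaf. Since
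$k\ge2$, the monomials $c^+d_1^-$ and $c^-d_k^-$ force it to be $c$. The leaves
without $c^-$ lie below $c^+$, and those without $c^+$ lie below $c^-$. Two leaves
remain, both with the monomial of $\xi$. There is one on each side, because each
side has total value $\frac12$.

So the subterm at $c^+$ has the same leaf monomials as in $U$. One of them is
$d_1^-$. Hence the root of this subterm is $d_1$, its negative child is a leaf, and
all other leaves lie below $d_1^+$. Repeating this argument determines the shape
of the subterm. The side $c^-$ is symmetric.
\end{proof}

Put $u\sim u'$ if $\|u\|=\|u'\|$ and, in case $u$ has shape $U$, also $u=u'$. By
Lemma~\ref{lem:shape}(2), this is an equivalence relation. Let
$\Um_kX=FX/{\sim}$.

\begin{lem}\label{lem:monad}
Substitution makes $\Um_k$ a monad on $\Set$.
\end{lem}
\begin{proof}
Let $u\sim u'$, and let $\sigma(x)\sim\sigma'(x)$ for all $x$. We must show that
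$u\sigma\sim u'\sigma'$. We have $\|u\sigma\|=\|u'\sigma'\|$. Suppose that
$u\sigma$ has shape $U$. Then so does $u'\sigma'$, and the vertices of $u$ and $u'$
are vertices of $U$. By Lemma~\ref{lem:shape}(1), it suffices to show that
$u\sigma$ and $u'\sigma'$ have the same label at one of $\xi$ and $\zeta$.

Some prefix $\kappa$ of $\xi$ or $\zeta$ is a leaf of both $u$ and $u'$, with the
same label $x$. Indeed, if $u$ has shape $U$, then $u=u'$ and we take
$\kappa=\xi$. Otherwise some proper prefix $\kappa$ is a leaf of $u$. It is then a
leaf of $u'$ with the same label, by $\|u\|=\|u'\|$ and Lemma~\ref{lem:shape}(1).

The subterms of $u\sigma$ and $u'\sigma'$ at $\kappa$ are
$\sigma(x)\sim\sigma'(x)$, and they have the same shape. They are equal, by the
definition of $\sim$ if $\kappa$ is the root, and by Lemma~\ref{lem:shape}(1)
otherwise.
\end{proof}

We interpret $\Lg^0$ in $\Set$ with $\Sm=\Tm=\Um_k$, with $\iota$ the identity and
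with $\zero$ the class of $0$.

\begin{lem}\label{lem:countermodel}
The equations valid in $\Um_k$ include the basic laws and are closed under the
instances of \textup{(match)} of depth at most $k+1$. They do not include
$P_k=Q_k$.
\end{lem}
\begin{proof}
Consider an instance of (match) of depth at most $k+1$, with valid premises and
conclusion $P=Q$. Fix an interpretation of the ground types and an environment.
Choose a representing term for each element of each set $\Um_k\sem B$. Then $P$
denotes the class of the term $u_P$ obtained by grafting the representatives of
its successive calls. A labelled leaf of $u_P$ consists of a branch of $P$ and a
choice of one labelled leaf in the representative of each call on it. Here each
bound variable takes the chosen label as its value, and the literals of the branch
must hold. The word of this leaf is the concatenation of the words of the chosen
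leaves.

Since the premises are valid, the same choices give a leaf of $u_Q$ on the matching
branch, with the same label, and conversely. We obtain a label-preserving bijection
between the labelled leaves of $u_P$ and $u_Q$. It cuts each word into at most
$k+1$ blocks and permutes them. In particular $\|u_P\|=\|u_Q\|$.

Suppose that both terms have shape $U$. The word $\xi$ has $k+2$ distinct letters,
so one of its blocks contains two consecutive letters. They occur in the opposite
order in $\zeta$. So the bijection does not send $\xi$ to $\zeta$. By
Lemma~\ref{lem:shape}(1) it fixes every leaf, and $u_P=u_Q$. Thus $u_P\sim u_Q$ in
all cases.

The commutativity and centrality laws are instances of depth $3\le k+1$, once the
final computation $P$ in them is written as $\dn zP\ret z$. The laws for $\zero$
hold because $\|u\|=0$ implies $u\sim0$. The other basic laws hold for any monad on
$\Set$ when $\iota$ is the identity.

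Finally, interpret the variable $c$ as the class of $c(\true,\false)$, and likewise
for each $d_i$. Then $P_k$ and $Q_k$ denote terms of shape $U$. The first has
$\true$ only at $\xi$ and the second only at $\zeta$, so their classes differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonfinite}]
In either language, the least theory closed under (match) is sound, by
Lemma~\ref{lem:split} and Proposition~\ref{prop:sound}. By
Theorem~\ref{th:separation} it contains every equation valid in $\Out_K$, and so it
contains $E$. The derivations of the members of $E$ use finitely many instances of
(match). Choose $k\ge2$ such that all of them have depth at most $k+1$.

By Lemma~\ref{lem:countermodel}, the members of $E$ are valid in $\Um_k$. Every
type denotes a non-empty set, so their type instances are valid too. Hence so is
the theory that they generate, and it does not contain $P_k=Q_k$. This equation
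belongs to $\Ct$ and to $\Ct^0$ by Example~\ref{ex:reversal} and
Theorem~\ref{th:main}.
\end{proof}

\section{Conclusion and Future Work}

We determined the equational theory of weighted choice as a central effect, for
simply-typed programs with sums. One theory describes multisets, finite measures,
s-finite measures and, in the absence of addition, subprobabilities. It is
decidable, and with failure it identifies the central programs. Commutativity is
complete without sums, and it is complete again together with the linearity laws
for addition. In between, no finite set of equations is enough.

Our language has no empty type and no primitive equality test on ground types, and
we have not treated normalised probability, where computations may be discarded. We
also leave open whether the basic laws of $\Lg$, without (match), are decidable.
The decision procedure of Corollary~\ref{cor:decidable} is a search, and it would be
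useful to find a direct algorithm and its complexity at low orders.

Another direction concerns domain-theoretic models. The valuations monad on dcpo's
has recently been shown not to be commutative \cite{jxz}, so its centre is a proper
submonad. Our construction does not apply to this pair of monads, because the maps
$\dw$ are not monotone. Determining its equational theory is a natural next problem.

\begin{thebibliography}{99}

\bibitem{adhs} T.~Altenkirch, P.~Dybjer, M.~Hofmann and P.~Scott. Normalization by
evaluation for typed lambda calculus with coproducts. In \emph{LICS}, 2001.

\bibitem{bdf} V.~Balat, R.~Di~Cosmo and M.~Fiore. Extensional normalisation and
type-directed partial evaluation for typed lambda calculus with sums. In
\emph{POPL}, 2004.

\bibitem{bs} U.~Berger and H.~Schwichtenberg. An inverse of the evaluation
functional for typed $\lambda$-calculus. In \emph{LICS}, 1991.

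\bibitem{bc} F.~Bonchi and C.~J.~Cioffo. Completeness for probabilistic Boolean
tapes. arXiv:2606.19017, 2026.

\bibitem{bgl} N.~Bowler, S.~Goncharov and P.~B.~Levy. Probabilistic strategies:
definability and the tensor completeness problem. arXiv:2504.09392, 2025.

\bibitem{clz} T.~Carette, L.~Lemonnier and V.~Zamdzhiev. Central submonads and
notions of computation: soundness, completeness and internal languages. In
\emph{LICS}, 2023. Extended version: arXiv:2207.09190.

\bibitem{cv} S.~Chaudhuri and M.~Y.~Vardi. Optimization of real conjunctive
queries. In \emph{PODS}, 1993.

\bibitem{effectus} K.~Cho, B.~Jacobs, B.~Westerbaan and A.~Westerbaan. An
introduction to effectus theory. arXiv:1512.05813, 2015.

\bibitem{cns} S.~Cohen, W.~Nutt and Y.~Sagiv. Equivalences among aggregate queries
with negation. arXiv:cs/0210028, 2002.

\bibitem{ds} D.~J.~Dougherty and R.~Subrahmanyam. Equality between functionals in
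the presence of coproducts. \emph{Information and Computation}, 157, 2000.

\bibitem{fagin} R.~Fagin. Probabilities on finite models. \emph{Journal of Symbolic
Logic}, 41, 1976.

\bibitem{friedman} H.~Friedman. Equality between functionals. In \emph{Logic
Colloquium}, Lecture Notes in Mathematics 453, 1975.

\bibitem{ghani} N.~Ghani. $\beta\eta$-equality for coproducts. In \emph{TLCA}, 1995.

\bibitem{jk} J.~Je\v{z}ek and T.~Kepka. \emph{Medial groupoids}. Rozpravy
\v{C}eskoslovensk\'e Akademie V\v{e}d, 1983.

\bibitem{jxz} W.~Ji, X.~Xu and C.~Zhao. A negative answer to the Jones--Plotkin
problem and the range of iterated integrals. arXiv:2612.23893, 2026.

\bibitem{kock} A.~Kock. Commutative monads as a theory of distributions.
\emph{Theory and Applications of Categories}, 26, 2012.

\bibitem{lovasz} L.~Lov\'asz. Operations with structures. \emph{Acta Mathematica
Academiae Scientiarum Hungaricae}, 18, 1967.

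\bibitem{moggi} E.~Moggi. Notions of computation and monads. \emph{Information and
Computation}, 93, 1991.

\bibitem{ptsz} R.~Piedeleu, M.~Torres-Ruiz, A.~Silva and F.~Zanasi. A complete
axiomatisation of equivalence for discrete probabilistic programming. In
\emph{ESOP}, 2025. arXiv:2408.14701.

\bibitem{pitts} A.~M.~Pitts. \emph{Nominal Sets: Names and Symmetry in Computer
Science}. Cambridge University Press, 2013.

\bibitem{ps} G.~Poll\'ak and \'A.~Szendrei. Independent basis for the identities of
entropic groupoids. \emph{Commentationes Mathematicae Universitatis Carolinae},
22(1):71--85, 1981.

\bibitem{scherer} G.~Scherer. Deciding equivalence with sums and the empty type. In
\emph{POPL}, 2017. arXiv:1610.01213.

\bibitem{scibior} A.~\'Scibior, O.~Kammar, M.~V\'ak\'ar, S.~Staton, H.~Yang,
Y.~Cai, K.~Ostermann, S.~K.~Moss, C.~Heunen and Z.~Ghahramani. Denotational
validation of higher-order Bayesian inference. In \emph{POPL}, 2018.

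\bibitem{selinger} P.~Selinger. Finite dimensional Hilbert spaces are complete for
dagger compact closed categories. \emph{Logical Methods in Computer Science}, 8(3),
2012.

\bibitem{statman} R.~Statman. Completeness, invariance and $\lambda$-definability.
\emph{Journal of Symbolic Logic}, 47, 1982.

\bibitem{staton} S.~Staton. Commutative semantics for probabilistic programming. In
\emph{ESOP}, 2017.

\bibitem{ss} D.~Stein and S.~Staton. Probabilistic programming with exact
conditions. arXiv:2312.17141.

\end{thebibliography}

\end{document}
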